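\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\F}{\mathcal F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sU}{\mathscr U}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title[Blowup for biharmonic wave maps into the circle]{Finite-time blowup for biharmonic wave maps into the circle in all supercritical dimensions}
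\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate the breakdown of smooth biharmonic wave maps on $\R^d$ in the energy-supercritical range $d\ge5$. In each of these dimensions we construct a smooth finite-energy solution with values in the circle that becomes singular in finite time. This gives blowup for every round sphere $\mathbb S^m$, $m\geq1$, and for Clifford tori. Circle-valued maps obey a real scalar defocusing equation, so the singularity is caused neither by curvature nor by topology. It is an implosion, governed by a self-similar solution of the dispersionless equation whose gradient changes sign across a collapsing sphere. Dispersion resolves this discontinuity into a kink.
\end{abstract}

\maketitle

\section{Introduction}

We consider maps $u$ from $[0,T)\times\R^d$ into a closed submanifold $N$ of a Euclidean space that are critical points of the action
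\[
\frac12\iint\big(|\partial_tu|^2-|\Delta u|^2\big).
\]
They are called (extrinsic) \emph{biharmonic wave maps} and satisfy
\begin{equation}\label{BWM}
\partial_t^2u+\Delta^2u\perp T_uN .
\end{equation}
The energy $\frac12\int(|\partial_tu|^2+|\Delta u|^2)$ is conserved. The scaling $u\mapsto u(\lambda^2t,\lambda\,\cdot)$ multiplies it by $\lambda^{4-d}$, so the problem is supercritical exactly for $d\ge5$.

Herr, Lamm and Schnaubelt \cite{HLS} constructed global weak solutions for spherical targets. Herr, Lamm, Schmid and Schnaubelt \cite{HLSS} proved that data with $(\nabla u_0,u_1)\in H^{s-1}\times H^{s-2}$, for an integer $s>\lfloor d/2\rfloor+2$, have a unique maximal solution with $u-u_0\in C_tH^s\cap C^1_tH^{s-2}$. Global regularity holds for $d\le2$ by work of Fan and Ozawa \cite{FO} and Schmid \cite{Sch1}. For $d\ge3$, Schmid \cite{Sch2} proved it for data that are small in a critical Besov space and a class of targets containing the spheres. These works leave open whether large data can lead to a singularity, and we know of no published example.

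In related problems, blowup relies on the geometry of the target. Shatah's self-similar wave map \cite{Sha} uses the curvature of $\mathbb S^3$, and the result of Liu and Yin \cite{LY} on the biharmonic map heat flow is topological. Wave maps into $\mathbb S^1$ reduce to a linear equation and remain smooth. For \eqref{BWM} the situation turns out to be different. If $N=\mathbb S^1$ and $u=e^{i\theta}$, the equation reads
\begin{equation}\label{Eq}
\F(\theta):=\partial_t^2\theta+\Delta^2\theta-2\dv\big(|\nabla\theta|^2\nabla\theta\big)=0,
\end{equation}
with the convex energy $\frac12\int(\theta_t^2+|\Delta\theta|^2+|\nabla\theta|^4)$.

Thus \eqref{Eq} is a real scalar \emph{defocusing} equation. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} discovered that the defocusing supercritical Schr\"odinger equation can blow up along smooth imploding solutions of the compressible Euler equations. Shao, Wei and Zhang \cite{SWZ} obtained an analogue for complex-valued wave equations, and we refer to \cite{BCGS} for recent progress on the Schr\"odinger equation. Our aim is to prove blowup for \eqref{Eq}, and thereby for \eqref{BWM}, in the whole supercritical range.

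\subsection{The main results}

We write points of $\R^d$ as $(x,z)\in\R^5\times\R^{d-5}$. For $d=5$ the variable $z$ is absent.

\begin{theorem}\label{Th:Main}
Let $d\ge5$. There exist $b\in(\frac25,\frac12)$, $T>0$, a positive Lipschitz function $\Theta_0$ on $[0,\infty)$, and a real solution $\theta\in\bigcap_sC^\infty([0,T),H^s(\R^d))$ of Eq.~\eqref{Eq} with the following properties. The solution extends smoothly to $([0,T]\times\R^d)\setminus\{(T,0)\}$. As $(t,x,z)\to(T,0,0)$ with $t<T$,
\[
\theta(t,x,z)=(1+o(1))\,\tau^{2b-1}\,\Theta_0\Big(\frac{|x|}{\tau^b}\Big),\qquad \tau=T-t+|z|^8 .
\]
Moreover, $\|\nabla\theta(t)\|_{L^\infty}\simeq(T-t)^{b-1}$ as $t\to T^-$.
\end{theorem}

Our second result is the geometric form of this statement.

\begin{theorem}\label{Th:Maps}
Let $d\ge5$ and assume that some geodesic of $N$ is a round circle of the ambient space. Then there are smooth data with $(\nabla u_0,u_1)\in H^s(\R^d)$ for all $s$, and with arbitrarily small energy, whose solution of Eq.~\eqref{BWM} has a finite maximal existence time $T$. The solution is singular only at $(T,0)$, and
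\[
\|\nabla u(t)\|_{L^\infty}\simeq(T-t)^{b-1}\qquad\text{as }t\to T^- .
\]
This applies to every sphere $\mathbb S^m$ with $m\ge1$, to all products $\mathbb S^m\times N'$, and to $SO(n)\subset\R^{n\times n}$ for $n\ge2$.
\end{theorem}

\begin{remark}
Since $b<\frac12$, the gradient grows faster than the scaling rate $(T-t)^{-1/2}$, and $u(t,0)$ runs around the circle infinitely often. We make no claim about the stability of these solutions or about the dimensions $d\le4$.
\end{remark}

\subsection{Outline of the proof and novelties}

As in \cite{MRRS}, we look for a regime in which dispersion is of lower order. Here the limit problem is the quasilinear wave equation
\begin{equation}\label{Limit}
\partial_\tau^2\theta=2\dv_x\big(|\nabla_x\theta|^2\nabla_x\theta\big),\qquad x\in\R^5,
\end{equation}
whose radial sound speed is $\sqrt6|\partial_r\theta|$.

The main new ingredient is a self-similar solution of \eqref{Limit} that is \emph{not} smooth. Its radial derivative jumps from $k$ to $-k$ across a sphere moving with speed $c=\sqrt2k$. A general discontinuity would be turned into oscillations by dispersion. This particular one is the limit of the exact one-dimensional kinks
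\[
\partial_r\theta=-k\tanh\big(k(r-ct)\big)
\]
of \eqref{Eq}. Such subsonic fronts are familiar from the theory of phase transitions \cite{Sle}. The jump allows the profile to pass analytically through the sonic point and to decay at infinity. This selects the exponent $b$, and two explicit barriers show that the selection problem has a solution.

Next, we correct the profile to infinite order. Besides the kink, there is a second dispersive layer at the center, where the sound speed vanishes. The scheme follows the pattern of the all-order expansions for diffuse interfaces in \cite{ABC}. To pass from $\R^5$ to $\R^d$ we let the blowup time depend on $z$, as in \cite{CMZ}.

Finally, we obtain an exact solution by solving away from the singular time, an idea that goes back to Merle \cite{Mer}. This requires polynomial bounds for the linearized flow, which the standard energy does not give. We use a multiplier that follows both the position and the width of the kink. Its coercivity is a variant of the spectral estimates of de Mottoni and Schatzman \cite{dMS} and Chen \cite{Che}.

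\subsection{Notation and conventions}

We write $a\lesssim a'$ for $a\le Ca'$, and $a\simeq a'$ if both inequalities hold. All functions on $\R^d$ are radial in $x$, and $r=|x|$. The norm of $L^2(\R^d)$ is $\|\cdot\|$. We fix a smooth even function $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and support in $(-2,2)$. Asymptotic expansions may always be differentiated. A function is $O(\vr^\infty)$ if each of its derivatives is $O(\vr^n)$ for all $n$.

\section{Formulation of the problem -- Approximate solutions}

Equation \eqref{Eq} is reversible. From now on we place the singularity at $t=0$ and work with $t>0$. For $b\in(\frac25,\frac12)$ we set
\[
\mu:=\frac1b,\qquad \nu:=1-2b,\qquad\text{and note that}\qquad 0<\nu<\tfrac15,\quad b-\tfrac18>\tfrac54\nu .
\]

\begin{theorem}\label{Th:Profile}
There exist $b\in(\frac25,\frac12)$ and a continuous function $\Theta_0>0$ on $[0,\infty)$, smooth on $(0,1]$ and on $[1,\infty)$, such that
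\[
\theta_0=\tau^{-\nu}\Theta_0(y),\qquad y=r/\tau^b,
\]
solves Eq.~\eqref{Limit} for $y\ne0,1$. With $P_0=\Theta_0'$, the following holds.
\begin{enumerate}
\item[(i)] Near $0$, $\Theta_0$ is an analytic function of $y^{4/3}$, and $y^{-1/3}P_0\to\alpha>0$.
\item[(ii)] $P_0>0$ on $(0,1)$, $P_0<0$ on $(1,\infty)$, and $P_0(1\pm)=\mp b/\sqrt2$.
\item[(iii)] The function $S:=6P_0^2-b^2y^2$ has a simple zero $y_s>1$. It is positive on $(0,y_s)$ and negative on $(y_s,\infty)$.
\item[(iv)] $\Theta_0(y)=y^{2-\mu}\Psi(y^{-\mu})$, where $\Psi$ is smooth up to $0$ and $\Psi(0)>0$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{Sec:Profile}. With this $b$, we define
\[
\tau:=t+|z|^8,\qquad \vr:=\tau\,\Upsilon(r/\tau^b),\qquad \eps:=\vr^{\nu},
\]
where $\Upsilon\ge1$ is smooth, $\Upsilon(y)=1$ for $y\le2$, and $\Upsilon(y)=y^\mu$ for $y\ge3$. Then $\vr\simeq t+r^\mu+|z|^8$ measures the distance to the singularity, and $\eps$ is the relative strength of dispersion. The expected size of the gradient is
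\[
K:=\vr^{b-1}\min\{1,\,r\tau^{-b}+\eps^{3/4}\}^{1/3}.
\]
Given the radius $R(t,z)$ of the kink, we put
\begin{equation}\label{Kink}
\begin{gathered}
c:=\partial_tR,\qquad k:=\frac c{\sqrt2},\qquad \ell:=\frac{\partial_tk}k,\qquad \rho:=\frac rR-1,\qquad \xi:=k(r-R),\\
v_0:=c-\ell(r-R),\qquad X_0:=\partial_t+v_0\partial_r .
\end{gathered}
\end{equation}
The field $X_0$ is chosen so that $X_0\xi=0$.

\begin{theorem}\label{Th:Approx}
There exist $t_1,\delta_0>0$, a smooth function $\theta_a$ on $([0,t_1]\times\R^d)\setminus\{0\}$ with bounded support, and a smooth function $R(t,z)$, defined for small $\tau>0$, with the following properties. Set $p=\partial_r\theta_a$ and $q=\nabla_z\theta_a$.
\begin{enumerate}
\item[(a)] $\|\F(\theta_a)(t)\|_{H^s}\lesssim_{s,n}t^n$ for all $s,n$. Each derivative of $\theta_a$ is bounded by a power of $t^{-1}$.
\item[(b)] As $\vr\to0$, $\theta_a=(1+o(1))\theta_0$ and $\partial_t^i\nabla_z^j(R-\tau^b)=o(\tau^{b-i-j/8})$ for all $i,j$.
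\item[(c)] For $|\rho|\le\delta_0$ and small $\tau$, $p=k(-\tanh\xi+e)$, and
\[
|e|+\tau|X_0e|\lesssim\eps+|\rho|,\qquad |q|+\tau|X_0q|\lesssim\eps k .
\]
\item[(d)] For each $\delta>0$, if $|\rho|\ge\delta$ and $\vr$ is small enough,
\[
|p|+\vr|\partial_tp|\lesssim_\delta K,\qquad |q|+\vr|\partial_tq|\lesssim_\delta\eps K .
\]
If in addition $r\ge C\tau^b\eps^{3/4}$, with a fixed large $C$, then $|p|\gtrsim_\delta K$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section \ref{Sec:Approx} and first deduce the main results. By (b), for $|\rho|\le\delta_0$ we have
\begin{equation}\label{Scales}
K\simeq k\simeq\tau^{b-1},\qquad R^{-1}\simeq\eps k,\qquad kR^{-1}\simeq\tau^{-1},\qquad|\ell|\lesssim\tau^{-1}.
\end{equation}

\section{Nonlinear analysis}

\subsection{Setup}

Inserting $\theta=\theta_a+\phi$ into Eq.~\eqref{Eq} gives
\begin{equation}\label{Pert}
\partial_t^2\phi+\mathcal L\phi=\mathcal R(\phi)-\F(\theta_a),
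\end{equation}
where
\begin{gather*}
\mathcal L\phi:=\Delta^2\phi-\dv(B\nabla\phi),\qquad B:=2|\nabla\theta_a|^2I+4\nabla\theta_a\otimes\nabla\theta_a,\\
\mathcal R(\phi):=2\dv\big(|\nabla\phi|^2\nabla\theta_a+2(\nabla\theta_a\cdot\nabla\phi)\nabla\phi+|\nabla\phi|^2\nabla\phi\big).
\end{gather*}
We write $\psi=\partial_r\phi$. For small $\vr$, Theorem \ref{Th:Approx} yields
\begin{equation}\label{Bform}
B\nabla\phi\cdot\nabla\phi=6p^2\psi^2+2p^2|\nabla_z\phi|^2+O(\eps K^2|\nabla\phi|^2).
\end{equation}

Let $\delta\le\delta_0/2$ and $\vr_1$ be small constants, to be chosen in this order. We define
\begin{gather*}
v:=\chi(\rho/\delta)\chi(\tau/\vr_1)\,v_0,\qquad \bv:=v\,\frac xr,\qquad X:=\partial_t+v\partial_r,\\
\kappa:=\chi(\rho/\delta)\chi(\tau/\vr_1)\Big(\frac{2c}R+\frac\ell2\Big),\qquad
\mathcal Q(\phi):=\int|\nabla^2\phi|^2+B\nabla\phi\cdot\nabla\phi-v^2\psi^2 .
\end{gather*}
Let $\chi_1^2+\chi_2^2=1$ be a smooth partition in the variable $\rho/\delta$, with $\chi_1=1$ for $|\rho|\le\delta/2$ and $\chi_1=0$ for $|\rho|\ge\delta$. For fixed $(t,z)$ with $\tau\le\vr_1$, we regard $f:=r^2\chi_1\psi$ as a function of $\xi$. The operator
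\[
H:=-\partial_\xi^2+4-6\sech^2\xi\qquad\text{on }L^2(\R)
\]
has the simple lowest eigenvalue $0$, with eigenfunction $\sech^2\xi$, and a gap above it.

Put $\omega:=\min\{1,\eps+|\rho|\}$ where $\vr\le\vr_1$. Elsewhere, in this section, we set $\omega=K=1$. The quantity we shall control is
\begin{align*}
\mathcal N&:=\int\mathfrak n+\int_{\tau\le\vr_1}k\langle Hf,f\rangle\,dz,\\
\mathfrak n&:=(X\phi)^2+t^{-2}\phi^2+\omega(\psi_r^2+K^2\psi^2)+r^{-2}\psi^2+|\nabla\nabla_z\phi|^2+K^2|\nabla_z\phi|^2 .
\end{align*}
Since $\omega\geq\eps$ for $\vr\le\vr_1$, we have $\eps(|\nabla^2\phi|^2+K^2|\nabla\phi|^2)\lesssim\mathfrak n$ there.

\begin{lemma}\label{Le:Coercive}
For suitable $\delta,\vr_1$ and all sufficiently large $M$,
\[
\|X\phi\|^2+\mathcal Q(\phi)+Mt^{-2}\|\phi\|^2\simeq\mathcal N .
\]
The lower bound is uniform in $M$.
\end{lemma}

\begin{proof}
Fix $(t,z)$ with $\tau\le\vr_1$, and write $f=a\sech^2\xi+f^\perp$ with $f^\perp\perp\sech^2\xi$. Then $\|f^\perp\|_{H^1}^2\lesssim\langle Hf,f\rangle$. On the support of $f$ we have $\omega\lesssim\min\{\eps(1+|\xi|),\delta\}$, so
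\[
\int\omega(f^2+f_\xi^2)\,d\xi\lesssim\eps a^2+\delta\|f^\perp\|_{H^1}^2 .
\]
To estimate $a$, integrate the decomposition of $f$ against $\chi(4\rho/\delta)$. The support of this function has length $\simeq\delta/\eps$ in $\xi$, and $f=r^2\partial_r\phi$ on it. After an integration by parts in $r$,
\[
|a|\lesssim(\delta/\eps)^{1/2}\|f^\perp\|_{L^2}+k(\delta R)^{-1/2}\|\phi(\cdot,z)\|_{L^2(\R^5)} .
\]
By \eqref{Scales}, $\eps k^3/R\simeq\tau^{-2}$. Hence, with $C$ independent of $\delta$,
\begin{equation}\label{Trace}
k\int\omega(f^2+f_\xi^2)\,d\xi\le C\delta\,k\langle Hf,f\rangle+C\delta^{-1}\tau^{-2}\|\phi(\cdot,z)\|^2_{L^2(\R^5)} .
\end{equation}

On the support of $\chi_1$, Theorem \ref{Th:Approx}(c) gives $6p^2-v^2=k^2(4-6\sech^2\xi)+O(\omega k^2)$. The errors caused by the partition and by the weight $r^4$ are $O(\delta^{-2}R^{-2}\psi^2)$, which is $O(\eps k^2\psi^2)$ for small $\vr_1$. Therefore
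\begin{align}\label{Split}
\int\big(\psi_r^2+(6p^2-v^2)\psi^2\big)r^4dr
={}&k\langle Hf,f\rangle+O\Big(k\int\omega f^2d\xi\Big)\notag\\
&+\int\Big(|\partial_r(\chi_2\psi)|^2+\big(6p^2-v^2+O(\eps K^2)\big)\chi_2^2\psi^2\Big)r^4dr .
\end{align}
We fix $\delta$ so small that \eqref{Trace} absorbs the error in the first line. The part $O(\eps K^2\chi_1^2\psi^2)$ of the error in \eqref{Bform} is absorbed in the same way.

Where $\chi_2v\ne0$, we have $6p^2-v^2\ge k^2$ by (c). In the rest of $\{\vr\le\vr_1\}$ we have $p^2\gtrsim K^2$, except in the two cores $\{r\lesssim\tau^b\eps^{3/4}\}$ and $\{|\xi|\lesssim1\}$. Both cores have width $\simeq K^{-1}$. Poincar\'e's inequality in $x$ therefore recovers $\int K^2|\nabla\phi|^2$ on the first core, and $\int K^2|\nabla_z\phi|^2$ on the second, from the Hessian and the adjacent regions. The remaining errors $O(\eps K^2)$ are absorbed if $\vr_1$ is small.

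On $\{\vr\ge\vr_1\}$ all coefficients are bounded. Altogether, for some $c_0>0$,
\[
\|X\phi\|^2+\mathcal Q(\phi)\ge c_0\mathcal N-Ct^{-2}\|\phi\|^2-C\int_{\vr\ge\vr_1}|\nabla\phi|^2 .
\]
By interpolation, the last integral is at most $\delta'\int_{\vr\ge\vr_1/2}|\nabla^2\phi|^2+C_{\delta'}\|\phi\|^2$ for any $\delta'>0$. Since $\omega\gtrsim1$ on that set, the lower bound follows. The upper bound follows from \eqref{Bform} and \eqref{Split}.
\end{proof}

\subsection{The linear evolution}

We define
\[
\mathcal H:=\|X\phi\|^2+\mathcal Q(\phi)+2\int\kappa\phi\,\phi_t+Mt^{-2}\|\phi\|^2 .
\]
For any weight $w$,
\begin{equation}\label{Parts}
\int w\phi\,\phi_t=\int w\phi X\phi+\frac12\int\dv(w\bv)\phi^2 .
\end{equation}
Taking $w=\kappa$ and fixing $M$ large, we obtain $\mathcal H\simeq\mathcal N$. In particular, $\mathcal H$ is equivalent to $\|\phi\|_{H^2}^2+\|\phi_t\|^2$ up to fixed powers of $t$.

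\begin{proposition}\label{Pr:Energy}
There is a constant $C_0$ such that solutions of $\partial_t^2\phi+\mathcal L\phi=F$ satisfy
\[
\Big|\frac{d\mathcal H}{dt}\Big|\le\frac{C_0}t\mathcal H+C_0\|F\|\mathcal H^{1/2}.
\]
\end{proposition}

\begin{proof}
By approximation we may assume that $\phi$ is smooth. The derivative of the last term of $\mathcal H$ is $O(t^{-1}\mathcal N)$ by \eqref{Parts}. For the other terms, multiply the equation by $2(X\phi+\kappa\phi)$ and integrate by parts. Their derivative is $2\int F(X\phi+\kappa\phi)+\int(I_1+I_2)$, where, with summation over spatial indices,
\begin{align*}
I_1={}&(2\kappa-\dv\bv)\big(\phi_t^2-|\nabla^2\phi|^2-B\nabla\phi\cdot\nabla\phi\big)+2v_t\phi_t\psi+(XB)\nabla\phi\cdot\nabla\phi\\
&-4\,\partial_i\bv_l\,\phi_{jl}\phi_{ij}-2B_{ij}\,\partial_i\bv_l\,\phi_l\phi_j,\\
I_2={}&2\kappa_t\phi\phi_t-2\,\partial_{ij}\bv_l\,\phi_l\phi_{ij}-4\kappa_i\phi_j\phi_{ij}-2\kappa_{ij}\phi\phi_{ij}-2B_{ij}\kappa_i\phi\phi_j .
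\end{align*}
On $\{\vr\ge\vr_1\}$ both expressions are $O(\mathfrak n)$, so let $\vr\le\vr_1$.

We have $|\bv|\lesssim\tau^{b-1}$ and $|\kappa|\lesssim\tau^{-1}$. Each $t$-derivative of these functions costs $\tau^{-1}$, each $x$-derivative costs $\tau^{-b}$, and each $z$-derivative costs $\tau^{-1/8}\le\eps\tau^{-b}$. The first term of $I_2$ is handled by \eqref{Parts}. By \eqref{Scales}, the next three are bounded by
\[
\tau^{-1}\eps\,\big(k|\nabla\phi|+\tau^{-1}|\phi|\big)|\nabla^2\phi|\lesssim t^{-1}\mathfrak n .
\]
Since $\kappa$ is independent of $r$ for $|\rho|\le\delta$, we have $|\nabla\kappa|\lesssim\omega\tau^{-1-b}$. Hence the last term of $I_2$ is $O(t^{-1}\mathfrak n)$ as well.

For $|\rho|\ge\delta/2$ we have $\omega\gtrsim1$, and $X$ is a convex combination of $X_0$ and $\partial_t$. There, (c) and (d) of Theorem \ref{Th:Approx} give $I_1=O(t^{-1}\mathfrak n)$.

It remains to consider $|\rho|\le\delta$. In this region
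\begin{gather*}
2\kappa-\dv\bv=2\ell+O(\omega/\tau),\qquad v_r=-\ell,\qquad v=c+O(\omega k),\\
v_t=2\ell c+O(\omega k/\tau),\qquad Xp=\ell p+O(\omega k/\tau).
\end{gather*}
Every term of $I_1$ that contains $q$, a $z$-derivative, or an angular component of $\nabla^2\phi$ is $O(t^{-1}\mathfrak n)$. Indeed, it either consists of factors that appear in $\mathfrak n$ without the weight $\omega$, or it carries a factor $\eps$. Modulo $O(t^{-1}\mathfrak n)$, the five terms of $I_1$ thus add up to
\begin{multline*}
2\ell\big(\phi_t^2-\psi_r^2-6p^2\psi^2\big)+4\ell c\,\phi_t\psi+12\ell p^2\psi^2+4\ell\psi_r^2+12\ell p^2\psi^2\\
=2\ell\Big((\phi_t+c\psi)^2+\psi_r^2+(6p^2-c^2)\psi^2\Big).
\end{multline*}
The first square is $O(\mathfrak n)$. As in \eqref{Split}, the $r$-integral of the other two terms against $\chi_1^2r^4$ equals $k\langle Hf,f\rangle$ up to $O(\int\mathfrak n\,r^4dr)$. Since $|\ell|\lesssim t^{-1}$, we conclude that $|\int I_1|\lesssim t^{-1}\mathcal N$.
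\end{proof}

For $t_0\le t_1$ and continuous $H^s$-valued functions on $(0,t_0]$, we set
\[
\|\phi\|_{s,n}:=\sup_{0<t\le t_0}t^{-n}\|\phi(t)\|_{H^s}.
\]

\begin{proposition}\label{Pr:Inverse}
For every integer $s\ge0$ there is $L=L(s)$ such that, for $n\ge L$ and $\|F\|_{s,n}<\infty$, the equation $\partial_t^2\phi+\mathcal L\phi=F$ has a solution $\phi=\mathcal GF$ with
\[
\|\phi\|_{s+2,n-L}+\|\phi_t\|_{s,n-L}\lesssim\|F\|_{s,n},
\]
uniformly in $t_0$. The operator $\mathcal G$ does not depend on $s$ and $n$, and $\mathcal GF(t)$ depends only on $F|_{(0,t]}$.
\end{proposition}

\begin{proof}
Suppose first that $F$ vanishes for small $t$. On compact time intervals, the equation is a bounded perturbation of the free plate equation on $H^{s+2}\times H^s$. So there is a unique solution vanishing for small $t$. Proposition \ref{Pr:Energy} gives
\[
\mathcal H(t)^{1/2}\lesssim\int_0^t(t/t')^{C_0/2}\|F(t')\|\,dt',
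\]
which proves the estimate for $s=0$.

For $s\ge1$, apply $(1-\Delta)^{s/2}$, which preserves radial symmetry in $x$. Its commutator with $\mathcal L$ maps $H^{s+1}$ to $L^2$, with norm bounded by a power of $t^{-1}$. The estimate follows by induction on $s$. A general $F$ is the limit of $(1-\chi(jt))F$ in $\|\cdot\|_{s,n-1}$ as $j\to\infty$, and we increase $L$ by one.
\end{proof}

\subsection{The nonlinear time evolution}

\begin{proposition}\label{Pr:Exact}
For some $t_0>0$, Eq.~\eqref{Pert} has a smooth solution on $(0,t_0]$ with $\|\partial_t^j\phi\|_{s,n}<\infty$ for all $j,s,n$.
\end{proposition}

\begin{proof}
Let $s>d/2$. Since $H^s$ is an algebra, after increasing $L$ we have
\[
\|\mathcal R(\phi)-\mathcal R(\tilde\phi)\|_{s,2n-L}\lesssim\|\phi-\tilde\phi\|_{s+2,n}
\]
on the unit ball of $\|\cdot\|_{s+2,n}$. Let $n\ge2L+1$. By Theorem \ref{Th:Approx}(a) and Proposition \ref{Pr:Inverse}, the map $\phi\mapsto\mathcal G(\mathcal R(\phi)-\F(\theta_a))$ is a contraction of this ball for small $t_0$.

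The fixed points for larger $s$ and $n$ exist on shorter intervals, and by uniqueness they agree with $\phi$ for small $t$. Their regularity persists up to $t_0$ by the usual tame estimate, because $\mathcal R$ contains at most second derivatives and $\phi(t)\in W^{2,\infty}$. Time derivatives are estimated from the equation.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}}

Take $T=t_0$ and $\theta(t)=(\theta_a+\phi)(T-t)$. The correction $\phi$ vanishes to infinite order at the singular time. All assertions thus follow from Theorem \ref{Th:Approx}. \qed

\subsection{Proof of Theorem \ref{Th:Maps}}

Identify the plane of the circle with $\mathbb C$, so that the circle is $\{|u|=a\}$, and set $u=ae^{i\theta}$. A direct computation gives
\[
\operatorname{Im}\big(e^{-i\theta}(\partial_t^2+\Delta^2)e^{i\theta}\big)=\F(\theta)=0 .
\]
Hence $\partial_t^2u+\Delta^2u$ is parallel to the curvature vector of the circle. This vector is normal to $N$, because the circle is a geodesic. So $u$ solves \eqref{BWM}, and $|\nabla u|=a|\nabla\theta|$. By the uniqueness result of \cite{HLSS}, $u$ is the maximal solution. Rescaling makes the energy arbitrarily small. \qed

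\section{Existence of the profile}\label{Sec:Profile}

In this section we prove Theorem \ref{Th:Profile}. With $D=y\partial_y$ and
\[
g:=\sqrt6\,\mu\,\frac{\Theta_0'}y,\qquad f:=\sqrt6\,\mu(\mu-2)\frac{\Theta_0}{y^2},
\]
Eq.~\eqref{Limit} for $\theta_0$ becomes the autonomous system
\begin{equation}\label{ODE}
Df=(\mu-2)g-2f,\qquad (g^2-1)Dg=af-J(g),
\end{equation}
where
\[
a:=2(\mu-1),\qquad J(g):=\tfrac73g^3-(3\mu-2)g .
\]
We study \eqref{ODE} for all $\mu\in[2,\frac52]$. It is invariant under $(g,f)\mapsto(-g,-f)$ and under dilations of $y$. Its equilibria have $2f=(\mu-2)g$, and either $g=0$ or $g^2=\frac37\mu^2\in(1,3)$. The sonic condition $S=0$ means $g^2=1$. The jump in (ii) means that $g$ passes from $\sqrt3$ to $-\sqrt3$ while $f$ is continuous.

\subsection{The interior orbit}

Put $s=y^{4/3}$, $f=y^{-2}\hat f(s)$ and $g=y^{-2/3}\hat g(s)$. Then
\[
\tfrac43\hat f'=(\mu-2)\hat g,\qquad \tfrac43s(\hat g^2-s)\hat g'=a\hat f-\tfrac53\hat g^3+(3\mu-\tfrac83)s\hat g .
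\]
At $\hat f=1$, $\hat g=(3a/5)^{1/3}$, this is a Briot--Bouquet system with exponents $0$ and $-\frac{15}4$. Since neither is a positive integer, there is a unique analytic solution with these values at $s=0$. It depends continuously on $\mu$.

As $y\to0$ we have $g\to\infty$ and $af/g^3\to\frac53$. So the orbit starts in the region
\[
\tfrac12(\mu-2)g<f<J(g)/a ,
\]
where $Df<0$ and $Dg<0$. It cannot leave this region while $g\ge\sqrt3$. On the upper boundary, $Dg=0>Df$. On the lower boundary, $Df=0>Dg$; for $\mu=2$ one simply has $f=y^{-2}>0$. There is no equilibrium with $g\ge\sqrt3$. Hence the orbit reaches $g=\sqrt3$ transversally, and it is a graph $f=F_-(g)$ over $[\sqrt3,\infty)$.

\subsection{The sonic orbit}

After multiplication by $g^2-1$, the vector field of \eqref{ODE} has the equilibrium $(1,f_s)$, where
\[
f_s=\frac{J(1)}a=\frac{13-9\mu}{6(\mu-1)}\in\Big[-\frac{19}{18},-\frac56\Big].
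\]
The Jacobian there has determinant $-2a(\mu-2-2f_s)<0$, so this point is a saddle. Let $\lambda<0$ be the stable eigenvalue. The stable manifold is an analytic graph $f=F_+(g)$, with slope $2(\mu-2-2f_s)/\lambda<0$ at $g=1$. Along it, $Dg=(aF_+-J)/(g^2-1)$ is analytic and equals $\lambda/2$ at $g=1$. It thus defines an analytic solution of \eqref{ODE} that crosses $g=1$ transversally.

Follow this solution in the direction of decreasing $y$. It stays in $\{f<0,\ af<J(g)\}$, since $Df>0$ in this set and $Dg=0$ on $af=J(g)$. The slope $df/dg$ is bounded for large $|f|$ and bounded $g$, and there is no equilibrium with $f<0<g$. Therefore $F_+$ extends to a decreasing function on $[1,\sqrt3]$.

\subsection{Matching}

Both $F_\pm$ solve
\begin{equation}\label{Graph}
F'=\frac{(g^2-1)(2F-(\mu-2)g)}{J(g)-aF},
\end{equation}
and $F_\pm(\sqrt3)$ depend continuously on $\mu$.

\begin{lemma}\label{Le:Match}
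There exists $\mu\in(2,\frac52)$ with $F_-(\sqrt3)+F_+(\sqrt3)=0$.
\end{lemma}

\begin{proof}
For $\mu=\frac52$ the sum is negative, because
\[
F_-(\sqrt3)<\frac{J(\sqrt3)}a=\frac{\sqrt3}2,\qquad F_+(\sqrt3)<f_s=-\frac{19}{18}.
\]

Let $\mu=2$ and $F_0(g)=\frac23g^3-g$. For $g\ge\sqrt3$ we have $J-2F_0=g^3-2g>0$ and
\[
F_0'\,(J-2F_0)-2F_0\,(g^2-1)=\tfrac13g^3(2g^2-5)>0 .
\]
By \eqref{Graph}, $F_-'<F_0'$ at every point of contact. Since $F_-/g^3\to\frac56>\frac23$ as $g\to\infty$, there is no such point. Hence $F_-(\sqrt3)>F_0(\sqrt3)=\sqrt3$.

On the line $F=-g$, the right-hand side of \eqref{Graph} equals $-(2g^2-2)/(\frac73g^2-2)>-1$. Since $F_+(1)=-\frac56>-1$, we get $F_+(\sqrt3)>-\sqrt3$. So the sum is positive for $\mu=2$, and the intermediate value theorem applies.
\end{proof}

\subsection{Behavior at infinity}

Fix $\mu$ as in Lemma \ref{Le:Match} and follow the sonic orbit into $g<1$. The ratio $\beta=-f/g$ obeys
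\[
D\beta=(1-\beta)\big(a\beta-(\mu-2)\big)-\frac{ag^2}{1-g^2}\,\beta(\beta+f_s),
\]
which is positive at $\beta=\frac12$. On $af=J(g)$ we again have $Dg=0<Df$. So the orbit remains in
\[
\{0<g<1,\ J(g)/a<f<-g/2\}.
\]
It is monotone there, and it converges to the origin as $y\to\infty$.

Now put $\varsigma=y^{-\mu}$, $g=\varsigma G$ and $g+f=\varsigma^2W$. System \eqref{ODE} becomes
\[
G'-\varsigma W'=\frac a\mu W,\qquad W'-\varsigma G^2G'=\Big(1-\frac7{3\mu}\Big)G^3,
\]
with primes denoting $\partial_\varsigma$. This system is regular at $\varsigma=0$. After a dilation of $y$, any point $(g,f)$ close to the origin corresponds to a small $\varsigma$ and $|G|,|W|\le1$. Hence $G$ and $W$ are smooth up to $\varsigma=0$. If $G(0)$ vanished, then $W(0)\ne0$ and $\beta\to(\mu-2)/a<\frac12$, which is impossible. Thus $G(0)>0$.

\subsection{Proof of Theorem \ref{Th:Profile}}

Dilate $y$ so that both orbits have $g=\sqrt3$ at $y=1$. Use the interior orbit for $y<1$ and the negative of the sonic orbit for $y>1$. By Lemma \ref{Le:Match}, $f$ is continuous, and it is positive. Properties (i)--(iv) have been established above. \qed

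\section{Construction of the approximate solution}\label{Sec:Approx}

To prove Theorem \ref{Th:Approx}, we fix the kink at $y=1$. Let $\chi_0\in C_c^\infty((\frac12,\frac32))$ equal $1$ near $1$. For a small unknown function $h(\tau,z)$, we use the coordinates $(\tau,y,z)$ given by
\[
r=\tau^b\big(y+\chi_0(y)h\big),\qquad\text{and we set}\qquad R=\tau^b(1+h).
\]
We write $\theta=\eps^{-1}\Theta$ and $E(\Theta,h):=\eps\vr^2\F(\theta)$. If $h=0$, $y\le2$ and $z$-derivatives are omitted, then
\begin{equation}\label{E0}
E=\mathsf D(\mathsf D-1)\Theta+\eps^2\Delta^2\Theta-2\dv(|\nabla\Theta|^2\nabla\Theta),\qquad\mathsf D=\tau\partial_\tau-\nu-by\partial_y,
\end{equation}
with the spatial operators acting in $y$ on $\R^5$. The variables of the two layers are
\[
\zeta:=\frac{y-1}\eps,\qquad\eta:=\frac y{\eps^{3/4}},
\]
and we put $\sigma:=(y^2+\eps^{3/2})^{1/2}$.

\subsection{Classes of expansions}

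\begin{definition}
An \emph{outer function} is a function $\varphi(y)$ that is smooth on $(0,1]$ and on $[1,\infty)$, is smooth in $y^{-\mu}$ at infinity, and has an expansion at $0$ in the monomials $y^{j/3}\log^ly$, $j\ge0$. Here and below, only finitely many $l$ occur for each $j$.

A \emph{term of order} $n\in\R$ is a product
\[
\eps^n(\log\eps)^l\,(z\vr^{-1/8})^{\beta}\,\varphi(y)\,g,
\]
with a multi-index $\beta$ and an outer function $\varphi$ that is smooth across $y=1$, of one of three types.
\begin{enumerate}
\item[(O)] $g=1$, and $\varphi$ vanishes near $0$.
\item[(K)] $\varphi$ is supported in $(\frac12,\frac32)$, and $g=g(\zeta)$ has a Schwartz derivative. If $g$ itself is Schwartz, we speak of a \emph{layer term}.
\item[(C)] $\varphi$ is supported in $[0,\frac12)$, and $g=g(\eta)$ is a smooth radial function with an expansion at infinity in $\eta^{-j/3}\log^l\eta$, $j\ge0$. Either $\varphi$ is constant near $0$, or $g$ vanishes near $0$.
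\end{enumerate}
We denote by $\sA^n$ the space of functions that have an asymptotic expansion, as $\vr\to0$, in terms of order $\ge n$, with finitely many terms below any given order. The subspace $\sS^n$ is built from layer terms, and $\sH^n$ is the analogous space of functions of $(\tau,z)$ alone. Residuals will lie in
\[
\sE^n:=\sA^n+\sS^{n-1}.
\]
Corrections will lie in the space $\sU^n$ of all $\Phi\in\sA^n$ such that $\partial_y\Phi\in\sA^n$ near $y=1$ and $\Phi\in\sH^n+\sigma^{4/3}\sA^n$ near $y=0$.
\end{definition}

Since $|z|^8\le\vr$, a term of order $n$ is $O(\eps^n)$ up to logarithms. Orders add under multiplication. The following rules are immediate from the definition.
\begin{itemize}
\item Away from $y=0,1$, the operators $\vr\partial_t$, $\vr^b\partial_r$ and $\vr^{1/8}\nabla_z$ preserve $\sA^n$.
\item Near $y=1$, so do $\tau\partial_\tau$, $\tau^{1/8}\nabla_z$ (both at fixed $y$), $\eps\partial_y$ and $(y-1)\partial_y$. Moreover, $\partial_y\sA^n\subset\sE^n$.
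\item Near $y=0$, so do $\tau\partial_\tau$, $\tau^{1/8}\nabla_z$, $y\partial_y$ and multiplication by $\sigma^{1/3}$. Each spatial derivative costs a factor $\sigma^{-1}$, and $\sigma^{-1/3}\in\sA^{-1/4}$.
\end{itemize}

The \emph{outer part} of a term is obtained by replacing $g$ with $g(\pm\infty)$ for $y\gtrless1$ in case (K), and with the part $j=0$ of its expansion in case (C). Its dependence on $y$ is through outer functions. The \emph{trace} of a term at the kink is obtained by replacing $\varphi(y)$ with $\varphi(1)$. A layer term of order $n-1$ with zero trace lies in $\sS^n$.

We record two further facts. First, since $y^{1/3}\eta^{-1/3}=\eps^{1/4}$, a finite sum of terms of order $n$ with zero outer part equals, modulo $\sA^{n+1/4}+\sS^n$, a finite sum of terms
\begin{equation}\label{CoreTerm}
\eps^n(\log\eps)^l(z\vr^{-1/8})^\beta\chi(8y)\,g(\eta),
\end{equation}
where the expansion of $g$ contains only $j\ge1$.

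Second, corrections can be assembled from their parts. Let $\varphi$ be an outer function that is continuous at $1$ and such that $y^{-4/3}(\varphi-\varphi(0))$ is an outer function near $0$. Let $\pi(\zeta)$ have a Schwartz derivative and satisfy $\pi(\pm\infty)=\varphi'(1\pm)$. Then there is $\Phi\in\sU^0$ with outer part $\varphi$ such that $\partial_y\Phi$ has trace $\pi$ at order $0$. Indeed, near $0$ take $\varphi(0)+(1-\chi(\eta))(\varphi-\varphi(0))$. Near $1$, extend both branches of $\varphi$ smoothly and join them by a smooth step function of $\zeta$. The derivative of the result has a trace $\pi_1$ with the same limits as $\pi$, and it remains to add $\eps\chi_0(y)\int_{-\infty}^\zeta(\pi-\pi_1)$.

\subsection{The leading order}

Near $y=1$ we have
\begin{equation}\label{Layer}
E=\partial_y\big(\eps^2\partial_y^2P+\hat c^2P-2P^3\big)+\dots,\qquad P=\partial_y\Theta,\quad\hat c=\tau^{1-b}\partial_tR=b+(b+\tau\partial_\tau)h .
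\end{equation}
By the rules above, the omitted terms contain no $z$-derivatives only if they map $\sU^n$ to $\sA^n$, so they do not contribute to the leading layer term. The terms with $z$-derivatives are of higher order, as we check below. For constant $\hat c$, the bracket in \eqref{Layer} vanishes on
\[
\Pi_{\hat c}(\zeta):=-\frac{\hat c}{\sqrt2}\tanh\frac{\hat c\,\zeta}{\sqrt2}.
\]
By Theorem \ref{Th:Profile}(ii), $\Pi_b(\pm\infty)=P_0(1\pm)$.

At $y=0$, the profile equation gives $\nu(\nu+1)\Theta_0(0)=10\alpha^3$. Inserting $\Theta_0(0)+\eps Z(\eta)$ into \eqref{E0} thus leads to
\begin{equation}\label{Core}
\Delta^2Z-2\dv(|\nabla Z|^2\nabla Z)=-10\alpha^3\qquad\text{on }\R^5 .
\end{equation}
The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{Le:Core}
Equation \eqref{Core} has a smooth radial solution with an expansion
\[
Z\sim\tfrac34\alpha\,\eta^{4/3}\Big(1+\sum_{j\ge1}c_j\eta^{-8j/3}\Big).
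\]
If $g$ is as in \eqref{CoreTerm}, the equation $\Delta^2w-\dv(6Z'^2\nabla w)=g$ has a smooth radial solution with an expansion in $\eta^{(4-j)/3}\log^l\eta$, $j\ge1$.
\end{lemma}

Let $\Theta^{(0)}\in\sU^0$ be assembled from the outer part $(\vr/\tau)^\nu\Theta_0$ and the trace $\Pi_b$, except that for $y\le\frac12$ we take
\[
\Theta^{(0)}=\Theta_0(0)+\chi(8y)\,\eps Z(\eta)+(1-\chi(\eta))\Big(\Theta_0-\Theta_0(0)-\tfrac34\alpha\,\chi(8y)\,y^{4/3}\Big).
\]
Let $\mathcal D$ be the linearization of $E$ at $(\Theta^{(0)},0)$, with all $z$-derivatives omitted.

\begin{lemma}\label{Le:Nonlinear}
We have $E(\Theta^{(0)},0)\in\sE^1$, and its terms of order $1$ near the kink contain no logarithms. If $\Theta-\Theta^{(0)}\in\sU^1$, $h\in\sH^1$, and $(\Phi,h')\in\sU^n\times\sH^n$ with $n\ge1$, then
\[
E(\Theta+\Phi,h+h')-E(\Theta,h)-\mathcal D(\Phi,h')\in\sE^{n+1}.
\]
\end{lemma}

\begin{proof}
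The expression $E$ is a cubic polynomial in $\Theta$ and its derivatives, with coefficients that depend smoothly on $h$ and its scaled derivatives. The linear part maps $\sU^n$ to $\sE^n$. The cubic part maps $\sU^{n_1}\times\sU^{n_2}\times\sU^{n_3}$ to $\sE^{n_1+n_2+n_3}$. Near $y=1$ this follows from $\partial_y\sA^n\subset\sE^n$. Near $y=0$ it holds because gradients have size $\sigma^{1/3}$ and $\eps^2\sigma^{-8/3}\in\sA^0$.

Derivatives in $z$ occur in pairs. Each pair contributes a factor $\vr^{2b-1/4}=\eps^{n_*}$ with $n_*>\frac52$. At the center at most a factor $\sigma^{-2/3}\in\sA^{-1/2}$ is lost. So these terms gain at least two orders. The second assertion now follows by multilinearity and Taylor expansion in $h$.

For the first assertion, omit $z$-derivatives. The outer part of order $0$ vanishes by Theorem \ref{Th:Profile}, and the layer term of order $-1$ vanishes by \eqref{Layer}. Away from the center only integer orders occur, and there are no logarithms. Near the center, the leading part at fixed $\eta$ vanishes by \eqref{Core}. Only powers of $y^{4/3}$ and $\eta^{-4/3}$ occur in the expansions there, so the residual gains the factor $y^{4/3}\eta^{-4/3}=\eps$.
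\end{proof}

\subsection{The linearized problem}

Let $\mathsf L:=\partial_\tau^2-\dv_x\big(6(\partial_r\theta_0)^2\nabla_x\,\cdot\,\big)$ be the linearization of \eqref{Limit} at $\theta_0$.

\begin{lemma}\label{Le:Outer}
Let $e$ be an outer function and $j_\pm\in\mathbb C$. For $\gamma$ outside a discrete subset of $\mathbb C$, there are a number $h$ and an outer function $\varphi$, both meromorphic in $\gamma$, such that $y^{-4/3}(\varphi-\varphi(0))$ is an outer function near $0$ and
\begin{gather}
\mathsf L(\vr^\gamma\varphi)=\vr^{\gamma-2}e\qquad(y\ne0,1),\notag\\
\varphi(1+)-\varphi(1-)=\sqrt2\,b\,h,\qquad\varphi'(1\pm)+hP_0'(1\pm)=\mp\frac{1-b+\gamma}{\sqrt2}\,h+j_\pm .\label{Jump}
\end{gather}
\end{lemma}

\begin{proof}
At finite $y$ we may replace $\vr$ by $\tau$, at the cost of a smooth factor that is entire in $\gamma$. The equation is then
\begin{equation}\label{OuterODE}
S\varphi''+(m+2b\gamma y)\varphi'-\gamma(\gamma-1)\varphi=-e,\qquad m:=y^{-4}(6y^4P_0^2)'-b(b+1)y .
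\end{equation}
The point $y=0$ is regular singular, with exponents $0$ and $-\frac{11}3$. For each value of $\varphi(0)$ there is a unique solution of the required form on $(0,1]$, and it is entire in $\gamma$.

The point $y_s$ is regular singular as well. Given $\varphi(y_s)$, the Taylor coefficients of $\varphi$ at $y_s$ are determined recursively, provided that
\[
(j-1)S'(y_s)+m(y_s)+2b\gamma y_s\ne0\qquad\text{for all }j\ge1 .
\]
The remainder after a Taylor polynomial of high degree is found by Volterra iteration from $y_s$. This yields a unique smooth solution on $[1,\infty)$, meromorphic in $\gamma$. It is smooth in $y^{-\mu}=\tau/r^\mu$ at infinity. Indeed, $\vr=r^\mu$ there, and the equation in this variable is regular by Theorem \ref{Th:Profile}(iv).

Conditions \eqref{Jump} form a $3\times3$ linear system for $(\varphi(0),\varphi(y_s),h)$ with meromorphic coefficients. It suffices to show that the homogeneous problem has only the trivial solution for $\gamma=-\Gamma$ with $\Gamma$ large and real.

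We have $S>0$ on $(0,y_s)$ and $\gamma(\gamma-1)>0$. So a positive solution of the homogeneous equation has $\varphi''>0$ at every critical point in this interval. The solution with $\varphi(0)=1$ is increasing near $0$, hence positive with $\varphi'>0$ on $(0,1]$. The solution with $\varphi(y_s)=1$ has $\varphi'(y_s)<0$ for large $\Gamma$, hence it is positive with $\varphi'<0$ on $[1,y_s]$.

On $[\frac12,1]$, the positive function $U=\varphi'/(\G\varphi)$, where $\G:=\Gamma$, satisfies
\[
U'=\Gamma\Big(\frac{1+2byU}S-U^2\Big)+O(1+U).
\]
The positive root of the bracket is $1/(\sqrt6P_0-by)$, and it is attracting. Therefore $U(1)\to1/((\sqrt3-1)b)$ as $\Gamma\to\infty$.

If $h=0$, then $\varphi'(1\pm)=0$, and so $\varphi=0$. If $h=1$, then $\varphi'(1\pm)=\pm\Gamma/\sqrt2+O(1)$. This forces $\varphi(1+)<0$ and $\varphi(1-)\to-(\sqrt3-1)b/\sqrt2$. Hence
\[
\varphi(1+)-\varphi(1-)<\frac{(\sqrt3-1)b}{\sqrt2}+o(1)<\sqrt2\,b,
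\]
which contradicts \eqref{Jump}.
\end{proof}

Right-hand sides with logarithms are covered by the residue formula
\begin{equation}\label{Residue}
\vr^{\gamma_0}\log^l\vr=\frac{l!}{2\pi i}\oint\frac{\vr^\gamma\,d\gamma}{(\gamma-\gamma_0)^{l+1}} .
\end{equation}
Applying this integral to the solution in Lemma \ref{Le:Outer} gives $\vr^{\gamma_0}$ times a polynomial in $\log\vr$, even if $\gamma_0$ is a pole.

\begin{proposition}\label{Pr:Step}
For every $E_*\in\sE^n$ there is $(\Phi,h)\in\sU^n\times\sH^n$ with $\mathcal D(\Phi,h)-E_*\in\sE^{n+1/4}$.
\end{proposition}

\begin{proof}
Only finitely many terms of $E_*$ lie outside $\sE^{n+1/4}$. We group them by their order and by the monomial $z^\beta$, which is a parameter for $\mathcal D$. Thus we may assume that $E_*$ consists of terms of order $n$ and layer terms of order $n-1$, all with the same $\beta$. Below we suppress the common factor $\eps^n(z\vr^{-1/8})^\beta$. All data are polynomials in $\log\eps$.

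\emph{The kink.} Let $\eps^{-1}s(\zeta)$ be the trace of the layer terms of order $n-1$. By \eqref{Layer}, the trace $\pi$ of $\partial_y\Phi$ has to solve
\begin{equation}\label{LinKink}
\partial_\zeta\big(\pi''+(b^2-6\Pi_b^2)\pi+2b\,c_1\Pi_b\big)=s,\qquad c_1:=(b+\tau\partial_\tau)h .
\end{equation}
The operator $\partial_\zeta^2+b^2-6\Pi_b^2$ is a rescaling of $-H$, and its kernel is spanned by $\Pi_b'$. For $c_1=0$, integrate once and choose the constant so that the right-hand side is orthogonal to $\Pi_b'$. The Fredholm alternative then gives a solution $\pi_s$ with Schwartz derivative, which we normalize by $\pi_s(0)=0$. For general $c_1$,
\begin{equation}\label{Pi}
\pi=\pi_s+c_1\,\partial_{\hat c}\Pi_{\hat c}\big|_{\hat c=b}
\end{equation}
solves \eqref{LinKink}, and $\pi(\pm\infty)=\mp c_1/\sqrt2+\pi_s(\pm\infty)$.

\emph{The outer region.} Let $\hat\varphi$ be the outer part of $\Phi$. Because of the change of coordinates, the outer part of $\mathcal D(\Phi,h)$ is given by $\mathsf L$ acting on $\varphi=\hat\varphi-\chi_0hP_0$, with the normalizing powers of $\vr$ restored. A correction of $\theta$ of degree $\gamma$ in $\vr$ corresponds to $h$ of degree $\gamma+\nu$, so that $c_1=(1-b+\gamma)h$.

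We need $\hat\varphi$ to be continuous at $1$, with $\hat\varphi'(1\pm)=\pi(\pm\infty)$. These are precisely the conditions \eqref{Jump} with $j_\pm=\pi_s(\pm\infty)$. Take for $e$ the outer part of order $n$ of $E_*$. Lemma \ref{Le:Outer} and \eqref{Residue}, with $\gamma_0=\nu(n-1)-|\beta|/8$, provide $\hat\varphi$ and $h$. Taking real parts and assembling $\hat\varphi$ and $\pi$, we obtain $\Phi_1\in\sU^n$.

\emph{The center.} The difference $E_*-\mathcal D(\Phi_1,h)$ has no leading layer term and no outer part of order $n$. Modulo $\sE^{n+1/4}$ it is therefore a sum of terms \eqref{CoreTerm}. For each of them, let $w$ be given by Lemma \ref{Le:Core}, and add $\eps\chi(8y)w(\eta)$, multiplied by the same logarithm, to $\Phi_1$.

Since $w=O(\eta)$ up to logarithms, this correction lies in $\sU^n\cap\sA^{n+1/4}$. Its time derivatives and the cutoff errors thus belong to $\sE^{n+1/4}$. Replacing $\partial_y\Theta^{(0)}$ by $\eps^{1/4}Z'$ in $\mathcal D$ causes a relative error of size $\sigma^{4/3}$. This error also belongs to $\sE^{n+1/4}$, because $\sigma^{4/3}(1+\eta^2)^{-1/6}=\eps^{1/4}\sigma$.
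\end{proof}

\subsection{Proof of Theorem \ref{Th:Approx}}

Start with $(\Theta^{(0)},0)$ and apply Proposition \ref{Pr:Step} repeatedly, each time to the negative of the current residual. By Lemma \ref{Le:Nonlinear}, the residual after $j$ steps lies in $\sE^{1+j/4}$. Borel summation of the corrections gives
\[
\Theta\in\Theta^{(0)}+\sU^1,\qquad h\in\sH^1,\qquad\F(\eps^{-1}\Theta)=O(\vr^\infty),
\]
on a set $\{\vr<3\vr_0\}$. The function $\eps^{-1}\Theta$ is smooth up to $t=0$ away from the origin.

Next we make the solution global in space. Put $\theta_1=\chi(\vr/\vr_0)\eps^{-1}\Theta$. There are unique functions $V_j(x,z)$, $j\ge2$, such that, away from the origin, the formal series $\F(\theta_1+\sum t^jV_j)$ vanishes to all orders in $t$. Indeed, $-j(j-1)V_j$ is a Taylor coefficient of $\F(\theta_1)$ plus terms that each contain a derivative of some $V_i$ with $i<j$.

The Taylor coefficients of $\F(\theta_1)$ are flat at the origin, and all derivatives of $\theta_1$ grow at most polynomially there. By induction, the $V_j$ are smooth, flat at the origin, and supported in a fixed ball. Let $V$ be a Borel sum of $\sum t^jV_j$ and set $\theta_a=\theta_1+V$. Then $V=O(\vr^\infty)$, and $\F(\theta_a)$ is smooth and flat on $\{t=0\}$. This proves (a).

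Statement (b) and the bounds on $p$ in (d) follow from $\Theta-\Theta^{(0)}\in\sU^1$, Theorem \ref{Th:Profile} and Lemma \ref{Le:Core}. Here we use that $P_0$ does not vanish and that $\Psi(0)>0$. Moreover, $q\in\vr^{b-1}\vr^{b-1/8}\sA^0$ and $K\gtrsim\vr^{b-1}\eps^{1/4}$. Since $b-\frac18>\frac54\nu$, the bounds on $q$ and $\partial_tq$ in (d) follow.

It remains to prove (c). Near $y=1$ we have
\[
\rho\simeq y-1,\qquad k=\tau^{b-1}\hat c/\sqrt2,\qquad\xi=\hat c\,\zeta/\sqrt2,\qquad\tau X_0=\tau\partial_\tau|_y+O(y-1)\partial_y .
\]
In particular, $\tau X_0$ preserves the classes $\sA^n$, which gives the bound on $q$. Terms of $P$ of order greater than $1$ are $O(\eps)$. Terms of order $1$ arise only from $\Theta^{(0)}$ and from the first step. In that step, $\pi_s$ contains no logarithm, by Lemma \ref{Le:Nonlinear}. So \eqref{Pi} gives
\[
P=\Pi_b(\zeta)+(\hat c-b)\,\partial_{\hat c}\Pi_{\hat c}(\zeta)\big|_{\hat c=b}+O(\eps+|y-1|)=\Pi_{\hat c}(\zeta)+O(\eps+|y-1|).
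\]
The error keeps this bound under $\tau X_0$. Multiplying by $\tau^{b-1}$ yields (c). \qed

\appendix

\section{Proof of Lemma \ref{Le:Core}}\label{App}

Write $Z'=\eta f$, and let $\Delta_7$ be the radial Laplacian on $\R^7$. After one integration, Eq.~\eqref{Core} becomes
\[
-\Delta_7f+2\eta^2f^3=2\alpha^3 .
\]
Zero is a subsolution. The function $\alpha\eta^{-2/3}$ is a supersolution, as it is superharmonic on $\R^7$. We solve the Dirichlet problem on large balls by convex minimization and pass to the limit. This gives a radial solution with $0\le f\le\alpha\eta^{-2/3}$. It is smooth, since $|\Delta_7f|\le2\alpha^3$.

We use the following consequence of the maximum principle. Suppose that $V\gtrsim\eta^{2/3}$ for large $\eta$, that $\tilde f$ grows at most polynomially, and that $-\Delta_7\tilde f+V\tilde f=O(\eta^{-n})$. Then $\tilde f=O(\eta^{-n})$. To see this, compare with $C\eta^{-n}+\delta e^\eta$ and let $\delta\to0$.

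The equation for $f$ has a formal solution in the powers $\eta^{-2/3-8j/3}$, with leading term $\alpha\eta^{-2/3}$. Let $f_\infty$ be a Borel sum of this series. The difference $f-f_\infty$ solves an equation of the above form for every $n$, with $V=2\eta^2(f^2+ff_\infty+f_\infty^2)$. Hence it decays rapidly, and by the equation so do its derivatives. Integrating $\eta f$ with a suitable constant gives the expansion of $Z$.

For the linear problem, set $w'=\eta f$. The equation becomes
\[
-\Delta_7f+6Z'^2f=-\eta^{-5}\int_0^\eta g(s)s^4\,ds .
\]
The right-hand side is smooth and radial, with an expansion in $\eta^{-j/3}\log^l\eta$, $j\ge1$. Repeated division by $6Z'^2$ produces a formal solution in $\eta^{-(j+2)/3}\log^l\eta$. After subtracting a Borel sum of this series, the right-hand side is a Schwartz function. The remaining problem is solved by the Lax--Milgram theorem, and its solution decays rapidly by the maximum principle. One more integration gives $w$. \qed

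\end{document}
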